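\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\osc}{\mathrm{osc}}

\title{The optimal coding radius exponent of the long-range Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

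\begin{document}

\begin{abstract}
We determine the optimal tail exponent of the coding radius when the Ising model on $\Z^d$ with couplings $|x|^{-\alpha}$ is written as a finitary factor of an i.i.d.\ field. It equals $\alpha-d/2$, for all $\alpha>d$ and all $0<\beta<\beta_c$. A coding with finite expected coding volume exists if and only if $\alpha>3d/2$. This closes the gap between the exponents $\alpha-d$ and $\alpha$ left by C.~Faipeur in arXiv:2609.18758.
\end{abstract}

\maketitle

\section{Introduction}
A finitary coding generates a random field from independent noise, in such a way that each value is read off from a finite, random window of the noise. For the nearest-neighbor Ising model, van den Berg and Steif \cite{BS99} showed that the size of this window detects the phase transition. It can have exponential tails below $\beta_c$, its expected volume is infinite at $\beta_c$, and above $\beta_c$ there is no finitary coding. Much less is known for long-range interactions.

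The setting is the following. Let $d\ge1$, write $|x|$ for the maximum norm on $\Z^d$, and set $\Lambda_n(x)=\{y\colon |y-x|\le n\}$ and $\Lambda_n=\Lambda_n(0)$.
\begin{itemize}
\item The couplings $J\colon\Z^d\to\R$ are even, $J_0=0$, and $|J_x|\le C|x|^{-\alpha}$ for some $\alpha>d$.
\item The Ising model at inverse temperature $\beta>0$ is a Gibbs measure $\mu$ on $\{\pm1\}^{\Z^d}$ with formal weight $\exp\big(\frac\beta2\sum_{x,y}J_{x-y}\sigma_x\sigma_y\big)$.
\item A \emph{coding} of $\mu$ consists of an i.i.d.\ field $Y=(Y_x)_{x\in\Z^d}$ with values in a standard Borel space, and a measurable map $\Phi$ commuting with translations, such that $\Phi(Y)$ has law $\mu$.
\item The \emph{coding radius} $R$ is the least $n$ such that $Y|_{\Lambda_n}$ determines $\Phi(Y)_0$. The \emph{coding volume} is $|\Lambda_R|$. The coding is \emph{finitary} if $R<\infty$ almost surely.
\end{itemize}

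\textbf{Our contribution}. We ask how fast $\P(R>n)$ can decay. For $J_x\asymp|x|^{-\alpha}$ and every $\beta<\beta_c$, we construct a coding with
\begin{equation}\label{eq:intro}
\P(R>n)=n^{d/2-\alpha+o(1)}\,,
\end{equation}
and we prove that no coding has a better exponent.

Galves, L\"ocherbach and Orlandi \cite{GLO10} obtained a finitary coding for $\alpha>2d$ and small $\beta$. Harel and Spinka \cite{HS22} obtained one for ferromagnets in the whole subcritical phase. They bound $\P(R>n)$ by the magnetization at the center of $\Lambda_n$ under plus boundary conditions, which is at least $cn^{d-\alpha}$. The closest earlier result is due to Faipeur \cite{Fai26}, who answered a question of Chazottes, Gallo and Takahashi \cite{CGT26} by constructing, for $J_x=|x|^{-\alpha}$ with $\alpha>2d$ and small $\beta$, a coding with
\begin{equation}\label{eq:faipeur}
cn^{-\alpha}\le\P(R>n)\le Cn^{d-\alpha}\,.
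\end{equation}
The upper bound in \cite{Fai26} allows couplings of both signs. The lower bound comes from the two-point function and applies to every coding. By Eq.~\eqref{eq:intro}, neither exponent in Eq.~\eqref{eq:faipeur} is the optimal one.

The exponent has a simple heuristic. The field exerted on the origin by the spins outside $\Lambda_n$ is of order $n^{d-\alpha}$ in the worst case, but it is typically of order $n^{d/2-\alpha}$. The difficulty is that a finitary coding must stop with certainty, and it cannot know that the spins it has not seen are typical. We switch on the couplings scale by scale, and follow the changing Gibbs measure exactly with a spin-flip process. When two distant regions interact, the necessary flips are assigned to the \emph{more atypical} of the two. A site can then verify in its own neighborhood that it will never flip again.

Our main tool is a weighted covariance inequality, Proposition~\ref{prop:cov}, which yields such flip rates by duality. Following a path of measures by solving a divergence equation is Moser's method \cite{Mos65}. Lemma~\ref{lem:div} adapts the block argument of Dobrushin and Shlosman \cite{DS85} and of Aizenman and Holley \cite{AH87}, and it reaches $\beta_c$ thanks to the inequality of Ding, Song and Sun \cite{DSS23}. For the lower bound we separate a single long edge from the rest of the configuration. Such a separation underlies the sharp subcritical asymptotics in \cite{Aou21} and, for long loops, in \cite{Vog25}.

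\textbf{Open questions}: our two bounds differ by a power of $\log n$, and we do not know whether some logarithm is necessary. Our coding uses continuous random variables. It would be interesting to attain the same exponent with finite-valued ones, see \cite{Spi20} for the nearest-neighbor model.

Moments of the coding volume are also of interest as hypotheses in concentration inequalities \cite{CGT26} and in central limit theorems \cite{BKP26}.

\section{Results}
For $J\ge0$, let $\beta_c\in(0,\infty]$ be the infimum of all $\beta$ at which the plus state has positive magnetization. We work under one of two assumptions:
\begin{enumerate}
\item[(F)] $J\ge0$ and $\beta<\beta_c$;
\item[(D)] $\beta\sum_x|J_x|<1$, with no condition on the signs.
\end{enumerate}
In both cases the Gibbs measure $\mu$ is unique. In case (D) this is Dobrushin's theorem, see \cite{FV17}.

\begin{theorem}\label{thm:upper}
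Let $d\ge1$, $\alpha>d$ and $|J_x|\le C|x|^{-\alpha}$. Assume \textnormal{(F)} or \textnormal{(D)}. Then $\mu$ has a finitary coding such that, for some $C'<\infty$ and all $n\ge2$,
\begin{equation}
\P(R>n)\le C'\,n^{d/2-\alpha}(\log n)^{8\alpha+3d+5}\,.
\end{equation}
\end{theorem}

The exponent cannot be improved, even if the origin only has to be guessed rather than determined.

\begin{theorem}\label{thm:lower}
Let $d\ge1$, $\alpha>d$, $J_x\asymp|x|^{-\alpha}$ for $x\neq0$, and $0<\beta<\beta_c$. There is $c>0$ such that for every coding $(Y,\Phi)$ of $\mu$, every $n\ge1$ and every measurable $\{\pm1\}$-valued function $\varphi$,
\begin{equation}
\P\big(\Phi(Y)_0\ne\varphi(Y|_{\Lambda_n})\big)\ge c\,n^{d/2-\alpha}\,.
\end{equation}
In particular, $\P(R>n)\ge c\,n^{d/2-\alpha}$.
\end{theorem}

Summing the two tail bounds against $n^{p-1}$ decides every moment, including the borderline one.

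\begin{corollary}
Under the assumptions of Theorem~\ref{thm:lower}, and for $p>0$, a coding with $\E[R^p]<\infty$ exists if and only if $p<\alpha-d/2$. In particular, a coding with finite expected coding volume exists if and only if $\alpha>3d/2$.
\end{corollary}

\begin{remark}
The rate $n^{d/2-\alpha}$ is the $\ell^2$-norm of the tail of $J$, while $n^{d-\alpha}$ is its $\ell^1$-norm and $n^{-\alpha}$ its $\ell^\infty$-norm. Theorem~\ref{thm:upper} requires no regularity of $x\mapsto J_x$.
\end{remark}

\section{Proof}
\subsection{Background}
We absorb $\beta$ into $J$ and set $s=\alpha-d>0$. Constants $c,C\in(0,\infty)$ depend only on $d$, $\alpha$ and $J$, and may change from line to line. A \emph{cube of side $\ell$} is a translate of $\{0,\dots,\ell-1\}^d$. Write $\|\cdot\|$ for the supremum norm, $\sigma^x$ for $\sigma$ with the spin at $x$ flipped, and
\[
\partial_xF(\sigma)=\tfrac12\sigma_x\big(F(\sigma)-F(\sigma^x)\big)\,.
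\]
This function does not depend on $\sigma_x$, and
\begin{equation}\label{eq:product}
\partial_x(FU)(\sigma)=U(\sigma^x)\,\partial_xF(\sigma)+F(\sigma)\,\partial_xU(\sigma)\,.
\end{equation}

In case (F) we use the Griffiths inequalities, stochastic monotonicity in the external field (see \cite{FV17} for both), and the following two results.
\begin{itemize}
\item The susceptibility $\chi=\sum_x\mu[\sigma_0\sigma_x]$ is finite for $\beta<\beta_c$, see \cite{ABF87,DT16}.
\item For a ferromagnetic Ising model on a finite graph, the covariance of two spins in an arbitrary, inhomogeneous external field is at most their correlation in zero field \cite[Corollary 1.3]{DSS23}.
\end{itemize}

Call a symmetric matrix $I$ \emph{admissible of range $\ell$} if each $I_{xy}$ lies between $0$ and $J_{x-y}$, and $I_{xy}=0$ for $|x-y|>\ell$. For a finite set $V\subset\Z^d$ and a field $h$ with $|h_x|\le\sum_z|J_z|+1$, consider the probability measure
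\begin{equation}\label{eq:nu}
\nu(\sigma)\propto\exp\Big(\frac12\sum_{x,y\in V}I_{xy}\sigma_x\sigma_y+\sum_{x\in V}h_x\sigma_x\Big)\,,\qquad\sigma\in\{\pm1\}^V\,.
\end{equation}
If $h_x=\sum_{y\notin V}I_{xy}\eta_y$ with $|\eta_y|\le1$, we write $\nu=\mu_V^\eta$. Thus $\mu_V^0$ is the free measure.

Let $m_x=\tanh(h_x+\sum_{y\in V}I_{xy}\sigma_y)$ be the conditional mean of $\sigma_x$ given the other spins. A \emph{vector field} is a family of functions $v=(v_x)_{x\in V}$ such that $v_x$ does not depend on $\sigma_x$. Its \emph{divergence} is $\delta v=\sum_xv_x(\sigma_x-m_x)$. Conditioning on the spins other than $\sigma_x$ gives
\begin{equation}\label{eq:ibp}
\nu[F\,\delta v]=\sum_{x\in V}\nu\big[(1-m_x^2)\,v_x\,\partial_xF\big]
=\sum_{x\in V}\nu\big[c_x[v]\,\big(F(\sigma^x)-F(\sigma)\big)\big]\,,
\end{equation}
where the flip rates
\begin{equation}\label{eq:rates}
c_x[v]=(1-\sigma_xm_x)\max\{-\sigma_xv_x,0\}
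\end{equation}
satisfy $0\le c_x[v]\le2|v_x|$.

\begin{lemma}\label{lem:div}
For every integer $\ell\ge1$ there is $\Gamma_\ell\colon\Z^d\to[0,\infty)$ with
\begin{equation}\label{eq:Gamma}
\sum_z\Gamma_\ell(z)e^{c|z|/\ell}\le C
\end{equation}
and with the following property. If $\nu$ is as in Eq.~\eqref{eq:nu}, with $I$ admissible of range $\ell$, then for every function $g$ there is a vector field $v$ such that
\[
g-\nu[g]=\delta v\qquad\text{and}\qquad\|v_x\|\le\sum_{y\in V}\Gamma_\ell(x-y)\|\partial_yg\|\,.
\]
\end{lemma}

\begin{proof}
In case (F) put $G(z)=\mu[\sigma_0\sigma_z]$, and in case (D) put $G(z)=\1\{z=0\}$. Choose $N$ such that, for a cube $Q$ of side $N$,
\[
\vartheta=\Big(\sum_zG(z)\Big)\,N^{-d}\sum_{u\in Q,\,x\notin Q}|J_{x-u}|<1\,.
\]
In case (F) every large $N$ works. In case (D) we take $N=1$.

For a cube $Q$ of side $N$, let $E_Q$ be the conditional expectation under $\nu$ given the spins outside $Q$. Write $\psi(g)_x=\|\partial_xg\|$, which is zero for $x\notin V$. If $x\in Q$, then $\psi(E_Qg)_x=0$. If $x\in V\setminus Q$, the two conditional laws in $Q\cap V$ corresponding to $\sigma_x=\pm1$ can be coupled so that they disagree at each $y$ with probability at most
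\[
\kappa_Q(x,y)=\sum_{u\in Q}|J_{x-u}|\1\{|x-u|\le\ell\}\,G(u-y)\,.
\]
Indeed, under a monotone coupling this probability is half the absolute difference of the two means of $\sigma_y$. Let $\sigma_x$ vary continuously over $[-1,1]$. The derivative of the mean is $\sum_uI_{xu}\Cov(\sigma_u,\sigma_y)$, and each covariance lies in $[0,G(u-y)]$. In case (F) this follows from \cite{DSS23} and the Griffiths inequalities. In case (D) there is only one spin, and its variance is at most one. Consequently,
\[
\psi(E_Qg)_x\le\psi(g)_x+\sum_{y\in Q}\kappa_Q(x,y)\psi(g)_y\,.
\]
Define $M(x-y)=N^{-d}\sum_{Q\ni y,\,Q\not\ni x}\kappa_Q(x,y)$. By translation invariance $\sum_zM(z)\le\vartheta$. Moreover $M$ is supported in $\Lambda_{\ell+N}$.

Let $q$ be the number of cubes of side $N$ that meet $V$, let $P=q^{-1}\sum_QE_Q$ be the average over these cubes, and let $\gamma=N^d/q\le1$. Every site of $V$ lies in $N^d$ of the cubes, so
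\[
\psi(Pg)\le(1-\gamma)\psi(g)+\gamma\,M*\psi(g)\,.
\]
Hence $H=\gamma\sum_{i\ge0}P^i(g-\nu[g])$ converges and satisfies
\[
g-\nu[g]=N^{-d}\sum_Q(H-E_QH)\,,\qquad\psi(H)\le\sum_{i\ge0}M^{*i}*\psi(g)\,.
\]
Fix $Q$ and the spins outside $Q$. The operator $U\mapsto\sum_{x\in Q\cap V}(\sigma_x-m_x)\partial_xU$ is minus the generator of the heat-bath dynamics in $Q\cap V$. This chain has at most $2^{N^d}$ states and its flip rates are bounded below. The operator therefore has an inverse of norm at most $C$ on centered functions. Thus $H-E_QH=\delta v^Q$, with $v^Q$ supported in $Q\cap V$ and $\|v_x^Q\|\le C\sum_{z\in Q}\psi(H)_z$.

The lemma follows with $v=N^{-d}\sum_Qv^Q$ and $\Gamma_\ell=C\1_{\Lambda_N}*\sum_{i\ge0}M^{*i}$. Eq.~\eqref{eq:Gamma} holds as soon as $\vartheta e^{c(1+N)}<1$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $I$ be admissible of range $\ell$, and let $F,g$ be functions of the spins in $V$.
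\begin{enumerate}
\item[(a)] $|\Cov_\nu(F,g)|\le\sum_{x,y}\nu[|\partial_xF|]\,\Gamma_\ell(x-y)\|\partial_yg\|$, and $\nu[|F-\nu[F]|]\le C\sum_x\nu[|\partial_xF|]$.
\item[(b)] $|\mu_V^\eta[g]-\mu_V^0[g]|\le C\sum_y\|\partial_yg\|e^{-c\,\dist(y,V^c)/\ell}$.
\item[(c)] If $\emptyset\ne b\subset V$ and $S=\sum_{y\in b}p(y)\sigma_y$ with $|p|\le1$, then
$\mu_V^\eta\big(|S-\mu_V^\eta[S]|\ge t|b|^{1/2}\big)\le Ce^{-t}$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (a) follows from Lemma~\ref{lem:div} and Eq.~\eqref{eq:ibp}. For the second, take $g=\mathrm{sign}(F-\nu[F])$.

For (b), the derivative of $\mu_V^{t\eta}[g]$ in $t\in[0,1]$ is the covariance of $g$ with $\sum_xh_x\sigma_x$. Here $h$ is bounded and vanishes at distance more than $\ell$ from $V^c$. Apply (a) and Eq.~\eqref{eq:Gamma}.

For (c), the second derivative of $\log\mu_V^\eta[e^{\gamma S}]$ at $|\gamma|\le1$ is the variance of $S$ under a measure of the form \eqref{eq:nu}. By (a) it is at most $C|b|$. Apply the exponential Markov inequality with $\gamma=\pm|b|^{-1/2}$.
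\end{proof}

By (b), an admissible $I$ of finite range has a unique infinite-volume Gibbs measure $\mu_I$, which is the limit of $\mu_V^\eta$ for every $\eta$. Its spins have mean zero, and it satisfies (c).

\subsection{Results for a single scale}\label{sec:scale}
Fix $k\ge1$ and set
\[
r=2^k\,,\qquad K=k^2\,,\qquad\Delta=K^3r\,,\qquad B=\{0,\dots,r-1\}^d\,,\qquad V_j=\Lambda_{j\Delta}\quad(j\ge1)\,.
\]
We write $\e_k$ for a bound of the form $Ce^{-cK}$, with constants that may change. Thus $\e_k$ absorbs any fixed power of $r$.

Let $J^k_x=J_x\1\{|x|\le2^{k-1}\}$ and $J^0=0$. To pass from $J^{k-1}$ to $J^k$, define
\[
a(x)=\big(J^k_x-J^{k-1}_x\big)\frac{|B|}{|B\cap(B+x)|}\,,\qquad
f(\sigma)=\frac12\sum_{y,z\in B}a(y-z)\sigma_y\sigma_z\,,
\]
with $a(x)=0$ for $|x|>r/2$. Then $|a(x)|\le2^d|J_x|$ and $|a(x)|\le Cr^{-\alpha}$. Throughout this subsection, the couplings are
\begin{equation}\label{eq:I}
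I_{yz}=J^{k-1}_{y-z}+r^{-d}\sum_{u\in\Z^d}\tau_u\,a(y-z)\1\{y,z\in B+u\}\,,\qquad\tau\in[0,1]^{\Z^d}\,.
\end{equation}
They are admissible of range $r$. They equal $J^{k-1}$ for $\tau\equiv0$ and $J^k$ for $\tau\equiv1$. All estimates are uniform in $\tau$.

We first specify which configurations are atypical. Let $b$ be a cube of side $\ell\le r$. For $x,u\in\Z^d$, consider the three functions of $z\in b$
\[
a(x-z)\,,\qquad J^{k-1}_{x-z}\1\{|x-z|>\ell\}\,,\qquad a(x-z)\1\{|x-z|>\ell,\ z\in B+u\}\,.
\]
Divide each one that is not identically zero by its supremum norm on $b$. Let $\Pcal(b)$ consist of the resulting functions, the constant $1$, and their negatives. Then $|\Pcal(b)|\le Cr^{2d}$. Set
\[
S_p=\sum_{z\in b}p(z)\sigma_z\,,\qquad N_b=\max_{p\in\Pcal(b)}S_p\in[0,\ell^d]\,,\qquad T_\ell=K\ell^{d/2}\,.
\]
Since $r^{-d}\sum_u\tau_u\1\{x\in B+u\}\le1$, we have for all $x$
\begin{equation}\label{eq:tests}
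\Big|\sum_{z\in b}a(x-z)\sigma_z\Big|\le Cr^{-\alpha}N_b\,,\qquad
\Big|\sum_{z\in b,\ |x-z|>\ell}I_{xz}\sigma_z\Big|\le C\big(\ell+\dist(x,b)\big)^{-\alpha}N_b\,.
\end{equation}
Call $b$ \emph{bad} if $N_b>T_\ell$. Let $D_x(\sigma)$ be the least $D\in\{1,\dots,r\}$ such that $\Lambda_D(x)$ contains a cube which is bad for $\sigma$ or for $\sigma^x$. If there is no such $D$, let $D_x=r$. Define the weight
\[
w_x=D_x^{-d/2}\in[r^{-d/2},1]\,.
\]
It depends only on the spins in $\Lambda_r(x)\setminus\{x\}$, and its definition commutes with translations.

Fix $\eta\in\{\pm1\}^{V_1^c}$, let $\bE$ be the expectation under $\mu_{V_1}^\eta$, and extend configurations by $\eta$ outside $V_1$. Put
\[
\Ecal(F)=\sum_{x\in V_1}\bE\big[w_x|\partial_xF|\big]\,.
\]

\begin{proposition}\label{prop:cov}
For all $k\ge1$, all $\eta$ and all $F$ with $\bE[F]=0$,
\[
|\bE[Ff]|\le Ck^{d+3}r^{-s}\,\Ecal(F)\,.
\]
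\end{proposition}

For bounded $k$ this follows from Lemma~\ref{lem:basic}(a). We therefore assume, until the proposition is proved, that $k$ is larger than a suitable constant. In particular, $\log|\Pcal(b)|\le K/10$. Lemma~\ref{lem:basic}(a) and $w_x\ge r^{-d/2}$ show that, for centered $F$,
\begin{equation}\label{eq:tiny}
\e_k\,\bE[|F|]+\e_k\sum_{x\in V_1}\bE[|\partial_xF|]\le\e_k\,\Ecal(F)\,.
\end{equation}

We need a smooth version of the indicator that $b$ is bad. For $b$ of side $\ell$, let
\[
\phi_{b,p}=\frac{\exp(\ell^{-d/2}S_p-2K)}{1+\sum_{p'\in\Pcal(b)}\exp(\ell^{-d/2}S_{p'}-2K)}\,,\qquad
\phi_b=\sum_{p\in\Pcal(b)}\phi_{b,p}\,,\qquad\theta_b=1-\phi_b\,.
\]
Directly from the definition,
\begin{equation}\label{eq:P1}
\phi_b\le\e_k\ \text{ if }N_b\le T_\ell\,,\qquad
\phi_b\ge\tfrac12\ \text{ if }N_b\ge2T_\ell\,,\qquad
\theta_b\le\e_k\ \text{ if }N_b\ge3T_\ell\,.
\end{equation}
These three bounds imply, in the same order,
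\begin{equation}\label{eq:P2}
T_\ell\,\phi_b\le\phi_bN_b+\e_k\,,\qquad N_b\le2T_\ell+2\phi_bN_b\,,\qquad\theta_bN_b\le4T_\ell\,.
\end{equation}
A flip in $b$ changes each $S_p$ by at most $2$. Hence
\begin{equation}\label{eq:P3}
|\partial_xU|\le C\ell^{-d/2}\,U\,\1\{x\in b\}\qquad\text{for }U\in\{\phi_{b,p},\phi_b,\theta_b\}\,.
\end{equation}
Finally, the mean of $\ell^{-d/2}S_p$ under the probability vector $(\phi_{b,p}/\phi_b)_p$ equals $\log\sum_p\exp(\ell^{-d/2}S_p)$ minus the entropy of that vector. The entropy is at most $K/10$, so
\begin{equation}\label{eq:P4}
\sum_p\phi_{b,p}S_p\ge\phi_b\,(N_b-T_\ell/10)\,.
\end{equation}

A cube is \emph{dyadic} if it has the form $\ell z+\{0,\dots,\ell-1\}^d$ with $z\in\Z^d$ and $\ell\in\{1,2,4,\dots,r\}$. It is \emph{central} if in addition $\dist(b,B)\le2K^2r$. For dyadic cubes $b,b'$ of the same side $\ell$, set $b^*=\{x\colon\dist(x,b)\le K\ell\}$ and
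\begin{gather*}
\Gamma(x,b)=\sum_{y\in b}\Gamma_\ell(x-y)\,,\qquad
\Pi(b,b')=\sum_{x\in b^*}\Gamma(x,b)\,\frac{\1\{\dist(x,b')\le r\}}{(\ell+\dist(x,b'))^{\alpha}}\,,\\
X_b=\bE\big[|F|\phi_bN_b\big]\,,\qquad
W_b=\sum_{x\in V_1}\Gamma(x,b)\,\bE\big[\phi_b|\partial_xF|\big]\,.
\end{gather*}
By Eq.~\eqref{eq:Gamma}, with sums over cubes running over the dyadic cubes of side $\ell$,
\begin{equation}\label{eq:Gsums}
\sum_x\Gamma(x,b)\le C\ell^d\,,\qquad\sum_b\Gamma(x,b)\le C\,,\qquad\sum_{x\notin b^*}\Gamma(x,b)\le\e_k\,.
\end{equation}
The sum of $(\ell+\dist(x,b'))^{-\alpha}$ over $b'$ is at most $C\ell^{-\alpha}$, and its sum over $x$ is at most $C\ell^{-s}$. Therefore
\begin{equation}\label{eq:Pi}
\sum_{b'}\Pi(b,b')\le C\ell^{-s}\,,\qquad\sum_b\Pi(b,b')\le C\ell^{-s}\,.
\end{equation}
Also, $\Pi(b,b')>0$ implies $\dist(b',B)\le\dist(b,B)+2Kr$.

The next lemma is an integration by parts that is localized near one bad cube.

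\begin{lemma}\label{lem:local}
Let $b$ be a central cube of side $\ell$. Let $(U_y)_{y\in b}$ be functions with $|U_y|\le\phi_b$ and $|\partial_xU_y|\le\ell^{-d/2}\phi_b$ for all $x\in V_1$. Then, for every $F$,
\[
\Big|\bE\Big[F\sum_{y\in b}U_y\sigma_y\Big]\Big|\le CW_b+C\big(K^{-1}+\ell^{-s}\big)X_b+C\sum_{b'}\Pi(b,b')X_{b'}+\e_k\,\bE[|F|]\,.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:div} to $g=\sigma_y$ and to the free measure on $V_1$ with couplings $I_{xz}\1\{|x-z|\le\ell\}$. Denote the conditional means of that measure by $\tilde m_x$, and let $m_x$ and $\delta$ refer to $\mu_{V_1}^\eta$. Spins have mean zero under the free measure, so
\begin{equation}\label{eq:spin}
\sigma_y=\sum_xv^y_x(\sigma_x-\tilde m_x)=\delta v^y+\sum_xv_x^y(m_x-\tilde m_x)\,,\qquad|v_x^y|\le\Gamma_\ell(x-y)\,.
\end{equation}
For $x\in b^*$ we have $\Lambda_r(x)\subset V_1$, and hence $|m_x-\tilde m_x|\le|\sum_{|z-x|>\ell}I_{xz}\sigma_z|$. Split this sum over the dyadic cubes of side $\ell$. Eq.~\eqref{eq:tests} and Eq.~\eqref{eq:Gsums} give
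\[
\sum_{x\in V_1}\Gamma(x,b)|m_x-\tilde m_x|\le C\sum_{b'}\Pi(b,b')N_{b'}+\e_k\,.
\]
By Eq.~\eqref{eq:product}, $|\partial_x(FU_y)|\le3\phi_b|\partial_xF|+\ell^{-d/2}\phi_b|F|$. Multiply Eq.~\eqref{eq:spin} by $FU_y$, use Eq.~\eqref{eq:ibp}, and sum over $y\in b$. This bounds the left-hand side in the lemma by
\[
3W_b+C\ell^{d/2}\,\bE[|F|\phi_b]+C\sum_{b'}\Pi(b,b')\,\bE[|F|\phi_bN_{b'}]+\e_k\,\bE[|F|]\,.
\]
Now $\ell^{d/2}=T_\ell/K$. By Eq.~\eqref{eq:P2}, $\phi_bN_{b'}\le2T_\ell\phi_b+2\phi_{b'}N_{b'}$ and $T_\ell\,\bE[|F|\phi_b]\le X_b+\e_k\bE[|F|]$. Together with Eq.~\eqref{eq:Pi}, this proves the claim.
\end{proof}

We deduce a Hardy-type inequality. The size of $F$ on the event that a cube is bad is controlled by the gradient of $F$ near bad cubes.

\begin{lemma}\label{lem:hardy}
Let $\bE[F]=0$ and $\ell\in\{1,2,4,\dots,r\}$. Then
\[
\sum_b(X_b+W_b)\le C(K\ell)^{d/2}\,\Ecal(F)\,,
\]
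where the sum runs over the dyadic cubes of side $\ell$ with $\dist(b,B)\le2Kr$.
\end{lemma}

\begin{proof}
If $b$ is bad and $x\in b^*$, then $D_x\le2K\ell$. By Eq.~\eqref{eq:P1}, it follows that $\phi_b\le(2K\ell)^{d/2}w_x+\e_k$ for all $x\in b^*$. With Eq.~\eqref{eq:Gsums} and Eq.~\eqref{eq:tiny}, we obtain
\begin{equation}\label{eq:Wsum}
\sum_{b\text{ central of side }\ell}W_b\le C(K\ell)^{d/2}\,\Ecal(F)\,.
\end{equation}

If $\ell^{d/2}\le K$, then no cube of side $\ell$ can be bad. In that case $X_b\le\e_k\bE[|F|]$, and Eq.~\eqref{eq:tiny} finishes the proof.

Otherwise $\ell^{-s}\le K^{-2s/d}$, which is small because $k$ is large. For central $b$, apply Lemma~\ref{lem:local} to $|F|$ and to $U_y=c\sum_p\phi_{b,p}\,p(y)$. The hypotheses hold for small $c$ by Eq.~\eqref{eq:P3}, and $|\partial_x|F||\le|\partial_xF|$. By Eq.~\eqref{eq:P4} and Eq.~\eqref{eq:P2},
\[
\sum_{y\in b}U_y\sigma_y=c\sum_p\phi_{b,p}S_p\ge\tfrac{9c}{10}\,\phi_bN_b-\e_k\,.
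\]
The term $C(K^{-1}+\ell^{-s})X_b$ can thus be absorbed into the left-hand side, and
\[
X_b\le CW_b+C\sum_{b'}\Pi(b,b')X_{b'}+\e_k\,\Ecal(F)\,.
\]
Let $\Sigma_i$ be the sum of $X_b$ over the dyadic cubes of side $\ell$ with $\dist(b,B)\le2iKr$. Eq.~\eqref{eq:Wsum} and the second bound in Eq.~\eqref{eq:Pi} yield
\[
\Sigma_i\le C(K\ell)^{d/2}\,\Ecal(F)+\tfrac12\Sigma_{i+1}\,,\qquad1\le i\le K\,.
\]
We iterate this inequality. Since $\Sigma_{K+1}\le|V_1|\,\bE[|F|]$, the remainder $2^{-K}\Sigma_{K+1}$ is at most $\e_k\Ecal(F)$. This gives the required bound on $\Sigma_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
Regard $f$ as a quadratic form on $\R^B$. Let $b_\ell(y)$ be the dyadic cube of side $\ell$ that contains $y$. For $y\in B$, put
\[
\xi_y^\ell=\theta_{b_\ell(y)}\,\sigma_y\,,\qquad
g_y^\ell=\sum_{z\in B}a(y-z)\xi_z^\ell=\sum_{b}\theta_b\sum_{z\in b}a(y-z)\sigma_z\,,
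\]
where $b$ runs over the $(r/\ell)^d$ dyadic cubes of side $\ell$ in $B$. By Eqs.~\eqref{eq:product}, \eqref{eq:tests}, \eqref{eq:P2} and \eqref{eq:P3},
\begin{equation}\label{eq:g}
|g_y^\ell|\le CKr^{-s}\ell^{-d/2}\,,\qquad|\partial_xg_y^\ell|\le CKr^{-\alpha}\le CKr^{-s}\ell^{-d}\,.
\end{equation}
Cubes of side one are never bad, so $|f(\sigma)-f(\xi^1)|\le\e_k$. By Eq.~\eqref{eq:tiny} we may replace $f(\sigma)$ by
\[
f(\xi^1)=\sum_{\ell=1,2,4,\dots,r/2}\big(f(\xi^\ell)-f(\xi^{2\ell})\big)+\theta_B^2f(\sigma)\,.
\]
We show that each of these $k+1$ terms contributes at most $CK^{1+d/2}r^{-s}\Ecal(F)$ to $|\bE[Ff]|$. As $K=k^2$, this proves the proposition.

\textbf{The differences.} Since $a$ is even,
\[
f(\xi^\ell)-f(\xi^{2\ell})=\frac12\sum_{y\in B}\big(\phi_{b_{2\ell}(y)}-\phi_{b_\ell(y)}\big)\big(g_y^\ell+g_y^{2\ell}\big)\sigma_y\,.
\]
Let $b\subset B$ be dyadic of side $\ell$ or $2\ell$. By Eq.~\eqref{eq:g} and Eq.~\eqref{eq:P3}, the functions
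\[
U_y=\frac{\phi_b\,(g_y^\ell+g_y^{2\ell})}{CKr^{-s}\ell^{-d/2}}\,,\qquad y\in b\,,
\]
satisfy the hypotheses of Lemma~\ref{lem:local} for a suitable $C$. Sum its conclusion over $b$, and use Eq.~\eqref{eq:Pi} and Lemma~\ref{lem:hardy}. We get
\[
\big|\bE\big[F\big(f(\xi^\ell)-f(\xi^{2\ell})\big)\big]\big|\le CKr^{-s}\ell^{-d/2}\,(K\ell)^{d/2}\,\Ecal(F)\,,
\]
which is the claimed bound.

\textbf{The last term.} Let $\mathcal T=\{\sigma\in\{\pm1\}^B\colon N_B\le3T_r\}$. By Lemma~\ref{lem:basic}(b), $|\bE[\sigma_y]|\le\e_k$ for $y\in B$. By Lemma~\ref{lem:basic}(c) and a union bound over $\Pcal(B)$, the complement of $\mathcal T$ has probability at most $\e_k$. For $\sigma,\sigma'\in\mathcal T$, Eq.~\eqref{eq:tests} gives
\[
|f(\sigma)-f(\sigma')|=\frac12\Big|\sum_{y,z\in B}(\sigma_y-\sigma_y')\,a(y-z)\,(\sigma_z+\sigma'_z)\Big|\le\lambda\sum_{y\in B}|\sigma_y-\sigma'_y|\,,
\]
with $\lambda=CKr^{-s-d/2}$. The McShane extension
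\[
\tilde f(\sigma)=\min_{\sigma'\in\mathcal T}\Big(f(\sigma')+\lambda\sum_{y\in B}|\sigma_y-\sigma_y'|\Big)
\]
agrees with $f$ on $\mathcal T$ and satisfies $\|\partial_y\tilde f\|\le\lambda$. Both $f$ and $\tilde f$ are bounded by a power of $r$. Hence $\theta_B^2|f-\tilde f|\le\e_k$ by Eq.~\eqref{eq:P1}. Moreover, by Lemma~\ref{lem:basic}(a),
\[
|\bE[\tilde f]|\le|\bE[f]|+\e_k\le Cr^{-\alpha}\sum_{y,z\in B}|\Cov(\sigma_y,\sigma_z)|+\e_k\le Cr^{-s}\,.
\]
Since $F$ is centered,
\[
\bE[F\theta_B^2\tilde f]=\Cov(F\theta_B^2,\tilde f)-\bE[\tilde f]\,\bE[F(1-\theta_B^2)]\,.
\]
The second term is at most $Cr^{-s}\bE[|F|\phi_B]$ in absolute value. For the first, note that $|\partial_x(\theta_B^2)|\le2|\partial_x\phi_B|\le Cr^{-d/2}\phi_B\1\{x\in B\}$. Lemma~\ref{lem:basic}(a) and $w_x\ge r^{-d/2}$ then give
\[
|\Cov(F\theta_B^2,\tilde f)|\le C\lambda\sum_x\bE\big[|\partial_x(F\theta_B^2)|\big]\le C\lambda r^{d/2}\big(\Ecal(F)+\bE[|F|\phi_B]\big)\,.
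\]
Here $\lambda r^{d/2}=CKr^{-s}$. Finally, Eq.~\eqref{eq:P2} and Lemma~\ref{lem:hardy} show that
\[
\bE[|F|\phi_B]\le X_B/T_r+\e_k\,\bE[|F|]\le CK^{d/2}\,\Ecal(F)\,.
\]
The last term therefore obeys the claimed bound as well.
\end{proof}

We now convert the inequality into vector fields. From here on, $k\ge1$ is again arbitrary. For $\sigma\in\{\pm1\}^{\Z^d}$, put $f_0=f$ and $f_j(\sigma)=\mu_{V_j}^\sigma[f]$ for $j\ge1$. The function $f_j$ depends only on the spins in $V_{j+1}$. By Lemma~\ref{lem:basic}(b), its oscillation satisfies
\begin{equation}\label{eq:osc}
\osc(f_j)\le Cr^de^{-cjK^3}\le Ce^{-cjK}\,,\qquad j\ge1\,.
\end{equation}
In the next lemma, $\delta$ is defined with $m_x=\tanh(\sum_{y\in\Z^d}I_{xy}\sigma_y)$.

\begin{lemma}\label{lem:fields}
For every $j\ge1$ there is a vector field $v^j$ supported in $V_j$, which is a Borel function of the restrictions of $\sigma$ and $\tau$ to $V_{j+1}$, such that $f_{j-1}-f_j=\delta v^j$ and
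\[
|v^1_x|\le Ck^{d+3}r^{-s}\,w_x\,,\qquad|v_x^j|\le Ce^{-cjK}\quad(j\ge2)\,.
\]
\end{lemma}

\begin{proof}
Fix the spins outside $V_j$. Then $f_j$ is a constant, namely the mean of $f_{j-1}$. For $j\ge2$, apply Lemma~\ref{lem:div} to $g=f_{j-1}$ and use Eq.~\eqref{eq:osc}.

For $j=1$ and $A>0$, consider the compact convex set $\mathcal K=\{\delta v\colon|v_x|\le Aw_x\text{ for all }x\in V_1\}$ of centered functions on $\{\pm1\}^{V_1}$. The choice $v_x=Aw_x\,\mathrm{sign}(\partial_xF)$ does not depend on $\sigma_x$. Since $1-m_x^2\ge c$, Eq.~\eqref{eq:ibp} shows that $\max_{g\in\mathcal K}\bE[Fg]\ge cA\,\Ecal(F)$. Take $A=Ck^{d+3}r^{-s}$ with $C$ large. By Proposition~\ref{prop:cov}, no linear functional strictly separates $f-f_1$ from $\mathcal K$. Hence $f-f_1\in\mathcal K$.

In both cases, the equation and the bounds define a nonempty compact convex set of vector fields. This set depends only on $\sigma$ and $\tau$ in $V_{j+1}$, and the coefficients of the equation are continuous in $\tau$. Its unique element of least Euclidean norm is a Borel choice.
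\end{proof}

Write $f^u_j$ and $v^{u,j}$ for the same objects with the origin moved to $u$. They are obtained by translating both $\sigma$ and $\tau$.

\subsection{Proof of Theorem \ref{thm:upper}}
We start from independent uniform spins and run a spin-flip process in stages $k=1,2,\dots$. Stage $k$ changes the couplings from $J^{k-1}$ to $J^k$. It occupies a time interval $[t_{k-1},t_k)$ of length $K+1$, where $t_0=0$, and is divided into \emph{phases} $1,\dots,K+1$ of length one. Within stage $k$ we use the notation of Section~\ref{sec:scale}.

\textbf{The schedule.} For each stage and each phase $i\le K$, declare every site a \emph{center} independently with probability $\Delta^{-d}$. A center is \emph{isolated} if no other center of that phase lies within distance $10\Delta$. Let $\pi(u)$ be the first phase $i\le K$ that has an isolated center within distance $\Delta$ of $u$, and let $\pi(u)=K+1$ if there is none. Then $\pi(u)$ depends only on the centers in $\Lambda_{11\Delta}(u)$. In each phase, with probability at least $c$, that box contains exactly one center and this center lies in $\Lambda_\Delta(u)$. Therefore
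\begin{equation}\label{eq:schedule}
\P(\pi(u)=K+1)\le e^{-cK}\,.
\end{equation}
Call $u$ \emph{active} during phase $\pi(u)$. Let $\tau_u(t)$ be $0$ before that phase, grow linearly to $1$ during it, and remain $1$ for the rest of the stage. Eq.~\eqref{eq:I} then defines couplings $I(t)$, continuous in $t$, with $I(t_k)=J^k$.

\textbf{The dynamics.} With the notation of Eq.~\eqref{eq:rates}, define the rate of \emph{type} $j$ by
\[
c^j_x(t,\sigma)=r^{-d}\sum_{u\text{ active at time }t}c_x[v^{u,j}]\,,
\]
where the fields are computed with $\tau(t)$. At most $|V_j|$ terms are nonzero. By Lemma~\ref{lem:fields}, $c_x^1\le\lambda_{k,1}w_x$ and $c_x^j\le\lambda_{k,j}$ for $j\ge2$, where we fix
\begin{equation}\label{eq:lambda}
\lambda_{k,1}=Ck^{7d+3}2^{-ks}\,,\qquad\lambda_{k,j}=Ce^{-cjk^2}\quad(j\ge2)\,.
\end{equation}
The rate $c^j_x$ depends on $\sigma$ and $\pi$ only within distance $3j\Delta$ of $x$.

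Attach to each site $x$ an independent Poisson process of \emph{marks} $(t,j,\zeta)$, $\zeta\in(0,1)$, with intensity $\lambda_{k,j}\,dt\,d\zeta$ during stage $k$. At such a mark, the spin at $x$ flips if
\begin{equation}\label{eq:flip}
\zeta\,\lambda_{k,j}<c_x^j(t,\sigma(t-))\,.
\end{equation}
We call $3j\Delta$ the \emph{range} of the mark. The input $Y_x$ consists of the initial spin, the center variables and the marks at $x$.

A \emph{chain from $x$} is a sequence of marks with decreasing times, the first at $x$ and each later one within the range of its predecessor. The expected number of chains from $x$ that consist of $m$ marks before time $t_k$ is at most
\begin{equation}\label{eq:chains}
\frac{A_k^m}{m!}\,,\qquad A_k=\sum_{i\le k}(i^2+1)\sum_{j\ge1}\lambda_{i,j}\,\big|\Lambda_{3j\,i^62^i}\big|\le C\big(k^62^k\big)^d\,.
\end{equation}
This is summable in $m$. Almost surely, each $\sigma_x(t)$ is therefore computed from finitely many marks. So the process is well defined, and it commutes with translations of $Y$.

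\begin{lemma}\label{lem:law}
Given the schedule, $\sigma(t)$ has law $\mu_{I(t)}$. The limit $\sigma(\infty)=\lim_{t\to\infty}\sigma(t)$ exists almost surely and has law $\mu$.
\end{lemma}

\begin{proof}
Fix the schedule and a finite time horizon. Let $\Lambda$ be a large box, and let $\nu_t$ be the measure $\mu_\Lambda^+$ with couplings $I(t)$ and plus boundary condition. Inside each phase,
\[
\frac{d}{dt}\nu_t[F]=r^{-d}\sum_{u\text{ active}}\Cov_{\nu_t}(F,f_0^u)\,.
\]
Let $j(u)$ be the largest $j\ge1$ with $V_j+u\subset\Lambda$, or $0$ if there is none. Then
\[
f_0^u-\nu_t[f_0^u]=\sum_{j=1}^{j(u)}\delta v^{u,j}+\delta\hat v^u\,,
\]
where $\hat v^u$ is the field constructed in Lemma~\ref{lem:div} for $g=f^u_{j(u)}$ and $\nu=\nu_t$. By Eq.~\eqref{eq:ibp}, $\nu_t$ solves the forward equation of the finite Markov chain on $\{\pm1\}^\Lambda$ with flip rates
\[
r^{-d}\sum_{u\text{ active}}\Big(\sum_{j=1}^{j(u)}c_x[v^{u,j}]+c_x[\hat v^u]\Big)\,.
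\]
These rates are bounded and measurable in $t$, so the forward equation has a unique solution. The chain started from the uniform law $\nu_0$ thus has law $\nu_t$ at time $t$.

Now let $\Lambda\uparrow\Z^d$. For fixed $x$ and $j$, the part of the rate coming from the fields $v^{u,j}$ is at most $c_x^j$, and is eventually equal to it. The remaining rate at $x$ is at most
\begin{equation}\label{eq:extra}
2\sum_{y\in\Lambda}\Gamma_r(x-y)\sum_u\big\|\partial_yf^u_{j(u)}\big\|\,.
\end{equation}
A term of the inner sum vanishes unless $y\in V_{j(u)+1}+u$, and this box meets $\Lambda^c$. By Eq.~\eqref{eq:osc}, the inner sum is at most a $k$-dependent constant times
\[
\sum_{j\ge0\colon\,2(j+1)\Delta\ge\dist(y,\Lambda^c)}|V_{j+1}|\,e^{-cj}\,.
\]
By dominated convergence, \eqref{eq:extra} tends to zero, uniformly up to the time horizon.

Run the finite chain with the same initial spins and marks as $\sigma(t)$, and use independent extra marks for the remaining rate. The computation of $\sigma_x(t)$ inspects finitely many sites and marks. With probability tending to one, these sites lie in $\Lambda$ and carry no extra mark, and the rates used at these marks are the same in both processes. The two processes then agree at $(x,t)$. Hence $\sigma(t)$ has law $\lim_\Lambda\nu_t=\mu_{I(t)}$.

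By Eq.~\eqref{eq:lambda}, $\sum_{k,j}(k^2+1)\lambda_{k,j}<\infty$. Each site thus carries finitely many marks in total, and $\sigma(\infty)$ exists. Its law is the weak limit of $\mu_{J^k}$. The finite-volume Gibbs kernels of $J^k$ converge uniformly to those of $J$, which are continuous in the boundary condition. The limit is therefore a Gibbs measure for $J$, and so it equals $\mu$.
\end{proof}

It remains to bound the coding radius. Let $n$ be large and $L=2^n$. We first show that the first $n$ stages can be computed locally.

\begin{lemma}\label{lem:early}
There is an event $\mathcal A_n$, determined by the inputs in $\Lambda_{200Ln^8}$, such that $\P(\mathcal A_n^c)\le Ce^{-cn^2}$ and such that, on $\mathcal A_n$, these inputs determine $\sigma(t_n)$ in $\Lambda_L$.
\end{lemma}

\begin{proof}
Put $n'=\lfloor n/(d+2)\rfloor$ and $m=\lceil e^2A_{n'}\rceil+n^2$. Let $\mathcal A_n$ be the event that the following hold in $\Lambda_{100Ln^8}$.
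\begin{enumerate}
\item[(i)] In the stages $n'<k\le n$, no site has $\pi(u)=K+1$, and no mark has type $j\ge2$.
\item[(ii)] No mark has type $j>n^2$.
\item[(iii)] There is no chain of $m$ marks that all lie in this box and precede time $t_{n'}$.
\end{enumerate}
The bound on $\P(\mathcal A_n^c)$ follows from Eqs.~\eqref{eq:schedule}, \eqref{eq:lambda} and \eqref{eq:chains} by a union bound, because $A_{n'}^m/m!\le e^{-m}$.

Consider a stage $n'<k\le n$. In a phase $i\le K$, the rate of type one at $x$ vanishes unless $x$ is within distance $2\Delta$ of an isolated center $z$. In that case it depends on $\sigma$ and $\pi$ only in $\Lambda_{3\Delta}(z)$. Isolated centers are more than $10\Delta$ apart. So, wherever (i) holds, each box $\Lambda_{3\Delta}(z)$ evolves autonomously and the spins outside these boxes do not move. In phase $K+1$, no spin moves at distance more than $\Delta$ from the complement of $\Lambda_{100Ln^8}$. Hence a spin at the end of a phase is determined by the inputs and by the spins at the start of the phase, both within distance $20\Delta$. Since
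\[
L+\sum_{k\le n}20\,k^62^k(k^2+1)\le81Ln^8\,,
\]
the restriction of $\sigma(t_n)$ to $\Lambda_L$ is determined by the restrictions of $\sigma(t_{n'})$ and $Y$ to $\Lambda_{81Ln^8}$.

By (ii) and (iii), computing $\sigma_x(t_{n'})$ for $x$ in this last box involves only inputs within distance $Cm\,n^2\cdot n^62^{n'}$ of $x$. This distance is at most $n^C2^{(d+1)n'}$, which is less than $L$ for large $n$.
\end{proof}

Next we show that the later stages rarely move the spin at the origin, and that this can be verified inside $\Lambda_L$. Call a mark \emph{late} if it occurs after time $t_n$. The \emph{reach} of a mark of type one is $\varrho=\zeta^{-2/d}>1$. By Eq.~\eqref{eq:flip}, such a mark can cause a flip at $x$ only if $\zeta<w_x$, that is, only if
\begin{equation}\label{eq:reach}
D_x(\sigma(t-))<\varrho\,.
\end{equation}
By Eq.~\eqref{eq:lambda}, for every $q>0$, the expected number of late marks at a given site with type one and reach at least $q$ is at most
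\begin{equation}\label{eq:late}
Cn^{7d+5}L^{-s}q^{-d/2}\,.
\end{equation}
Let $\mathcal B_n$ be the event that the following hold.
\begin{enumerate}
\item[(iv)] Every late mark in $\Lambda_L$ has type one.
\item[(v)] For every $k>n$ and every cube $b\subset\Lambda_L$ of side $\ell\le2^k$, the statistic $N_b$ of stage $k$ satisfies $N_b(\sigma(t_n))\le\frac14k^2\ell^{d/2}$.
\item[(vi)] Every cube $b\subset\Lambda_L$, of side $\ell$ say, carries at most $\frac18n^2\ell^{d/2}$ late marks of type one with reach at least $\ell/4$.
\item[(vii)] Every late mark of type one at the origin has reach at most $L/4$.
\end{enumerate}

\begin{lemma}\label{lem:freeze}
We have $\P(\mathcal B_n^c)\le Cn^{7d+5}L^{-s-d/2}$. On $\mathcal B_n$, it holds that $\sigma_0(\infty)=\sigma_0(t_n)$.
\end{lemma}

\begin{proof}
Condition (iv) fails with probability at most $CL^de^{-cn^2}$. The box $\Lambda_L$ contains at most $CL^{d+1}$ cubes, and $\sigma(t_n)$ has law $\mu_{J^n}$. By Lemma~\ref{lem:basic}(c), condition (v) fails with probability at most $CL^{d+1}\sum_{k>n}2^{2dk}e^{-k^2/4}$. Each count in (vi) is a Poisson variable, and by Eq.~\eqref{eq:late} its mean is at most $\ell^{d/2}$ for large $n$. So (vi) fails with probability at most $CL^{d+1}e^{-cn^2}$. These three bounds decay faster than any power of $L$. The main term comes from (vii), and is given by Eq.~\eqref{eq:late} with $q=L/4$.

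Now assume $\mathcal B_n$. Call a late mark at $x\in\Lambda_L$ \emph{short} if $4\varrho\le L-|x|$. We claim that no short mark causes a flip. There are finitely many marks in $\Lambda_L$, so otherwise there is a first one that does. Say it occurs at site $x$ and time $t$, in stage $k>n$, and has reach $\varrho$.

By Eq.~\eqref{eq:reach}, $D_x<\varrho\le L/4<2^k$. The definition of $D_x$ then provides a cube $b\subset\Lambda_\varrho(x)\subset\Lambda_L$, of side $\ell\le3\varrho$, with
\[
N_b(\sigma(t-))>k^2\ell^{d/2}-2\,.
\]
Every $y\in b$ satisfies $L-|y|\ge3\varrho\ge\ell$. All flips in $b$ during $(t_n,t)$ were caused by marks that are not short, and such marks have reach greater than $\ell/4$. Each flip changes $N_b$ by at most $2$. Hence (v) and (vi) give
\[
N_b(\sigma(t-))\le\tfrac14k^2\ell^{d/2}+\tfrac14n^2\ell^{d/2}\le k^2\ell^{d/2}-2\,,
\]
a contradiction. This proves the claim. By (iv) and (vii), all late marks at the origin are short, so the spin there does not change after time $t_n$.
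\end{proof}

\textbf{Conclusion of the proof.} The event $\mathcal B_n$ involves only the marks in $\Lambda_L$ and the restriction of $\sigma(t_n)$ to $\Lambda_L$. By Lemma~\ref{lem:early}, $\mathcal A_n\cap\mathcal B_n$ is thus determined by the inputs in $\Lambda_{200\cdot2^nn^8}$. By Lemma~\ref{lem:freeze}, on this event $\sigma_0(\infty)$ almost surely equals a function $\varphi_n$ of these inputs.

Fix a large $n_0$. Define $\Phi(Y)_0=\varphi_n(Y)$ for the least $n\ge n_0$ such that $\mathcal A_n\cap\mathcal B_n$ occurs, and $\Phi(Y)_0=1$ if there is no such $n$. Define the other coordinates by translation. Then $\Phi(Y)=\sigma(\infty)$ almost surely, so $\Phi$ is a coding of $\mu$ by Lemma~\ref{lem:law}. Its coding radius satisfies
\[
\P\big(R>200\cdot2^nn^8\big)\le Cn^{7d+5}\,2^{-n(\alpha-d/2)}\,,\qquad n\ge n_0\,.
\]
Consecutive radii have bounded ratio, and $7d+5+8(\alpha-d/2)=8\alpha+3d+5$. This proves Theorem~\ref{thm:upper}.\qed

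\subsection{Proof of Theorem \ref{thm:lower}}
The magnetizations of two distant boxes are correlated through single long edges. A good local approximation of the spins would make them almost independent. To compare the two statements, we truncate the magnetizations at the scale of their fluctuations.

Let $Q=\Lambda_n$ and $Q'=\Lambda_n(5ne_1)$, and let $S$ and $S'$ be the sums of the spins in $Q$ and in $Q'$. Put $M=(128\chi|Q|)^{1/2}$ and $\psi(z)=\max\{-M,\min\{z,M\}\}$.

\begin{lemma}\label{lem:edge}
We have
\[
\mu[\psi(S)\psi(S')]\ge\frac14\sum_{x\in Q,\,y\in Q'}\tanh(J_{x-y})\,.
\]
\end{lemma}

\begin{proof}
It suffices to prove this for the free measure with couplings $J$ in a large finite box. We use the Edwards--Sokal coupling, see \cite{Gri06}. Given the random-cluster configuration $\omega$, each cluster $\mathcal C$ receives an independent uniform sign $\epsilon_{\mathcal C}$. Given all other edges, the edge $xy$ is open with probability at least $\tanh(J_{x-y})$. Set
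\[
\Xi(\omega)=\sum_{\mathcal C}\big(|\mathcal C\cap Q|^2+|\mathcal C\cap Q'|^2\big)=\E[S^2+S'^2\mid\omega]\,.
\]
By the Griffiths inequalities, $\E[\Xi]\le2\chi|Q|=M^2/64$.

Condition on $\omega$. Then $\psi(S)$ and $\psi(S')$ are odd, increasing functions of the signs. Let $\epsilon^t$ be a copy of $\epsilon$ in which each sign is kept with probability $t$ and resampled otherwise. Expanding in products of signs gives the standard identity
\[
\E[\psi(S)\psi(S')\mid\omega]=\int_0^1\sum_{\mathcal C}\E\big[\partial_{\mathcal C}\psi(S)(\epsilon)\;\partial_{\mathcal C}\psi(S')(\epsilon^t)\;\big|\;\omega\big]\,dt\,,
\]
in which all terms are nonnegative.

Suppose that $\Xi\le M^2/16$. Then every cluster has at most $M/4$ sites in each of $Q$ and $Q'$. By Chebyshev's inequality, both $|S(\epsilon)|\le M/2$ and $|S'(\epsilon^t)|\le M/2$ hold with conditional probability at least $3/4$. On this event the two derivatives equal $|\mathcal C\cap Q|$ and $|\mathcal C\cap Q'|$. The sum of their products over $\mathcal C$ counts the connected pairs in $Q\times Q'$. Keeping only the pairs joined by an open edge, we obtain
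\[
\E[\psi(S)\psi(S')]\ge\frac12\sum_{x\in Q,\,y\in Q'}\P\big(xy\text{ is open},\ \Xi\le M^2/16\big)\,.
\]
Opening one edge does not decrease $\Xi$, and at most doubles it. Hence the probability on the right is at least
\[
\P\big(xy\text{ is open},\ \Xi(\omega\setminus xy)\le M^2/32\big)\ge\tanh(J_{x-y})\,\P\big(\Xi\le M^2/32\big)\ge\tfrac12\tanh(J_{x-y})\,,
\]
where the last step is Markov's inequality.
\end{proof}

\textbf{Conclusion of the proof.} Let $\sigma=\Phi(Y)$ and $p=\P(\sigma_0\ne\varphi(Y|_{\Lambda_n}))$. Let $\hat\sigma_x$ be the value of $\varphi$ on the inputs in $\Lambda_n(x)$, translated to the origin, and let $\hat S$ and $\hat S'$ be the sums of $\hat\sigma$ over $Q$ and $Q'$. These two sums depend on disjoint sets of inputs, so they are independent. By translation invariance, $\E|S-\hat S|$ and $\E|S'-\hat S'|$ are at most $2p|Q|$.

The function $\psi$ is $1$-Lipschitz and bounded by $M$, and $\E[\psi(S)]=0$ by symmetry. Therefore $|\E[\psi(\hat S)]|\le2p|Q|$, and
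\[
\E[\psi(S)\psi(S')]\le\E[\psi(\hat S)]\,\E[\psi(\hat S')]+4Mp|Q|\le6Mp|Q|\,.
\]
By Lemma~\ref{lem:edge}, the left-hand side is at least $c|Q|^2n^{-\alpha}$. Since $M=(128\chi|Q|)^{1/2}$, this gives $p\ge cn^{d/2-\alpha}$.

For the last assertion of the theorem, let $\varphi$ return the value of $\Phi(Y)_0$ on the event $\{R\le n\}$, and $1$ otherwise. Then $p\le\P(R>n)$.\qed

\end{document}
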